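\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\LV}{\mathcal{V}}
\newcommand{\tri}{\mathfrak{t}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
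\renewcommand{\Im}{\operatorname{Im}}

\title{The trifurcation determines the tripod:\\ a short proof of convergence to three-sided radial SLE$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition a wired uniform spanning tree to join three boundary points by a tripod. Ding, Liu and Wu found the limiting density of the branch point, and proved that the tripod given this point converges to three-sided radial $\SLE_2$. We give a short proof of both theorems. The density is the ratio of two exact lattice formulas. Its logarithmic derivative in the slit domain is a complex martingale, whose real part gives $\kappa=2$ and whose imaginary part gives the drift. The only fact we use about the scaling limit of loop-erased random walk is that it is a simple curve. The proof also gives the local limit theorem for the branch point on $\Z^2$, which Ding, Liu and Wu left open.
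\end{abstract}

\tableofcontents

\section{Introduction}

Schramm--Loewner evolution (SLE) was devised in~\cite{Sch00} to describe the uniform spanning tree (UST) and its branches. A single branch converges to radial or chordal $\SLE_2$~\cite{LSW04,Zha08}, and disjoint boundary-to-boundary branches converge to multiple $\SLE_2$~\cite{Kar19,Kar20}. For branches that meet at an interior point, the natural candidate is the multi-sided radial SLE of~\cite{HL21,HPW25}. J.~Ding, M.~Liu and H.~Wu~\cite{DLW25} confirmed this for three branches and computed the law of the meeting point. In this article we give a simpler proof of their two theorems, in which the law of the curves is read off from the law of the point.

\subsection{Setup for trifurcation and tripod}

\paragraph*{Polygon.}
A \emph{$k$-polygon} $(\Omega;x_1,\dots,x_k)$ is a bounded simply connected domain with $k$ distinct prime ends in counterclockwise order. We assume no boundary regularity unless we say so. We write $\U$ for the unit disc and $\HH$ for the upper half-plane.

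\paragraph*{Lattice approximation.}
The lattice has edge length $\delta$ and is either hexagonal (degree $d=3$) or square ($d=4$). Put
\[
\lambda=\tan(\pi/d),\qquad A=d\lambda/4 .
\]
A dual face has area $A\delta^2$, with $A=3\sqrt3/4$ for $d=3$ and $A=1$ for $d=4$.

Let $\Omega^\delta$ be uniformly bounded simply connected domains whose boundaries are made of lattice edges. Let $\LV^\circ$ be the set of vertices inside $\Omega^\delta$. A \emph{boundary edge} $e$ joins a vertex $e^\circ\in\LV^\circ$ to $\partial\Omega^\delta$, and determines a prime end. Mark boundary edges $e_1,\dots,e_k$; we suppress their dependence on $\delta$. We say that $(\Omega^\delta;e_1,\dots,e_k)$ \emph{approximates} $(\Omega;x_1,\dots,x_k)$ if it converges in the Carath\'eodory sense. That is, there are conformal maps $\psi^\delta:\Omega^\delta\to\U$ and $\psi:\Omega\to\U$ such that
\[
(\psi^\delta)^{-1}\to\psi^{-1}\ \text{ locally uniformly},\qquad \psi^\delta(e_j)\to y_j:=\psi(x_j).
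\]

\paragraph*{Trifurcation and tripod.}
Consider the UST in $\Omega^\delta$ with wired boundary. Write $v\rightsquigarrow e$ if the branch from $v$ reaches the boundary through $e$. On the event
\[
\LA^\delta=\{e_1^\circ\rightsquigarrow e_3\}\cap\{e_2^\circ\rightsquigarrow e_3\},
\]
which we assume to be possible, the two branches merge at a vertex $\tri^\delta$, the \emph{trifurcation}. Together with $e_1$ and $e_2$ they form the \emph{tripod} $\gamma^\delta=(\gamma^\delta_1,\gamma^\delta_2,\gamma^\delta_3)$. Its leg $\gamma_j^\delta$ starts with the edge $e_j$ and ends at $\tri^\delta$. We write $\PP^\delta=\PP[\,\cdot\mid\LA^\delta]$.

\subsection{Limiting law of the trifurcation}

For $z\in\Omega$, let $\psi_z:\Omega\to\U$ be conformal with $\psi_z(z)=0$, so that the conformal radius is $\CR(\Omega;z)=1/|\psi_z'(z)|$. Define
\begin{equation}\label{eq:p}
p(\Omega;x_1,x_2,x_3;z)=\frac{V^2}{6\pi\,\CR(\Omega;z)^2},\qquad V=\prod_{i<j}|\psi_z(x_i)-\psi_z(x_j)|.
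\end{equation}
This is the density of~\cite[Theorem~1.1]{DLW25}: both are conformally covariant densities, and both equal $V^2/(6\pi)$ when $(\Omega,z)=(\U,0)$.

\begin{theorem}\label{thm:point}
Suppose that $(\Omega^\delta;e_1,e_2,e_3)$ approximates a $3$-polygon $(\Omega;x_1,x_2,x_3)$. For any vertices $z^\delta\to z\in\Omega$,
\[
\lim_{\delta\to0}\delta^{-2}\,\PP^\delta[\tri^\delta=z^\delta]=A\,p(\Omega;x_1,x_2,x_3;z).
\]
\end{theorem}

On the hexagonal lattice, under further assumptions on the boundary, this is~\cite[Theorem~1.1]{DLW25}. The case of $\Z^2$ is left open in~\cite[Section~4.6]{DLW25}. R.~Kenyon~\cite{Ken00} treated the analogous problem with free boundary conditions. The proof, in Section~\ref{sec:point}, has two steps.
\begin{itemize}
\item We compute $\PP[\LA^\delta,\tri^\delta=u]$ by applying Fomin's identity at the neighbours of $u$. This idea is due to~\cite{DLW25}. One line of linear algebra removes their restriction to degree three.
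\item We compute $\PP[\LA^\delta]$ exactly as well. This replaces the estimates near the boundary in~\cite[Sections~3.3--3.4]{DLW25}. The formula is of the kind developed by R.~Kenyon and D.~Wilson~\cite{KW09,KW11}, and we derive it directly.
\end{itemize}

\subsection{Limiting law of the tripod}

\paragraph*{Curves.}
Curves are compared in the uniform metric modulo reparameterization. A \emph{simple tripod} is a triple of simple curves from the marked points to a common interior point, which are otherwise disjoint and touch the boundary only where they start.

\begin{definition}[{\cite[Definition~1.2]{DLW25}}]\label{def:sle}
\emph{Three-sided radial $\SLE_2$} in $(\Omega;x_1,x_2,x_3;z)$ is sampled in three stages.
\begin{enumerate}
\item Draw $\gamma_3$ as radial $\SLE_2(2,2)$ from $x_3$ to $z$ with force points $x_1,x_2$.
\item In $\Omega\setminus\gamma_3$, draw $\gamma_1$ as chordal $\SLE_2(2)$ from $x_1$ to $z$ with force point $x_2$.
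\item In $\Omega\setminus(\gamma_3\cup\gamma_1)$, draw $\gamma_2$ as chordal $\SLE_2$ from $x_2$ to $z$.
\end{enumerate}
\end{definition}

\paragraph*{Close approximation.}
Suppose that $\partial\Omega$ is locally connected. Let $S_j(r)$ be the innermost arc of $\Omega\cap\partial B(x_j,r)$ separating $x_j$ from a fixed interior point. The approximation is \emph{close}~\cite{Kar18}, \cite[Section~2.2]{CW21} if, for each $j$, each small $r$ and all sufficiently small $\delta$, the edge $e_j$ is connected to the midpoint of $S_j(r)$ within $\Omega^\delta\cap B(x_j,r)$.

\begin{theorem}\label{thm:tripod}
Suppose that $(\Omega^\delta;e_1,e_2,e_3)$ approximates a $3$-polygon $(\Omega;x_1,x_2,x_3)$. Sample $\tri$ with density $p(\Omega;x_1,x_2,x_3;\cdot)$ and, given $\tri$, let $\gamma$ be three-sided radial $\SLE_2$ in $(\Omega;x_1,x_2,x_3;\tri)$.
\begin{enumerate}
\item[(i)] Under $\PP^\delta$, the triple $\psi^\delta(\gamma^\delta)$ converges in law to $\psi(\gamma)$, which is a simple tripod.
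\item[(ii)] If $\partial\Omega$ is locally connected and the approximation is close, then $\gamma^\delta$ converges in law to $\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is~\cite[Theorem~1.3]{DLW25}. The hypothesis written there is Hausdorff convergence of the boundaries, of which we need only the resulting uniform boundedness. Closeness is not written there, but it enters through the convergence of a single branch~\cite[Lemma~4.2]{DLW25}, and it is necessary. Indeed, if $\gamma_j^\delta\to\gamma_j$, then an initial piece of $\gamma_j^\delta$ followed by a fixed path in $\Omega$ gives the required connection. Closeness does not follow from Hausdorff convergence: put $e_1$ at the dead end of a corridor of width $O(\delta)$ and fixed length, which runs along $\partial\Omega$ and opens at $x_1$. Thus (ii) covers every approximation for which the conclusion of~\cite[Theorem~1.3]{DLW25} holds, and (i) describes the others too.
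\end{remark}

The proof in~\cite{DLW25} compares the tripod with both chordal and radial loop-erased random walk, proves convergence of the Radon--Nikodym derivatives, and matches them with the multi-time martingales of~\cite{HPW25}. In related work, Berestycki, Lis, Liu and Peltola~\cite{BLLP25} obtain $n$-sided radial $\SLE_2$ from $n$ disjoint branches on $\Z^2$. Their branches start from a hole which shrinks after $\delta\to0$, and they converge on compact time intervals. Our proof, in Section~\ref{sec:tripod}, has three steps.
\begin{itemize}
\item Two legs together have bounded density with respect to a single branch, as long as $\tri^\delta$ stays in a compact set. So subsequential limits are simple tripods. This comparison appears in~\cite{DLW25}; we need only a crude bound.
\item Theorem~\ref{thm:point} in slit domains gives one complex martingale, which identifies each leg given initial pieces of the others. Reading a driving function from an observable goes back to~\cite{LSW04}; for ratios of partition functions as martingales, see~\cite{BBK05,Kar20}. Here Fatou's lemma suffices to pass to the limit, so no uniform integrability is needed.
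\item We let the initial pieces grow until they reach $\tri$. This gives stages 2 and 3 of Definition~\ref{def:sle}. The degeneration of multiradial SLE as its target tends to the boundary is studied in~\cite{HPW25}; we need only the continuity of one SDE in its starting point.
\end{itemize}
No result of~\cite{DLW25,HPW25,BLLP25} is used. The results we quote are stated in Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

\subsection{The density and conformal maps}

Taking $\psi_z(w)=(w-z)/(1-\bar zw)$ in~\eqref{eq:p} gives
\begin{equation}\label{eq:pdisc}
\frac{p(\U;y_1,y_2,y_3;z)}{p(\U;y_1,y_2,y_3;0)}=\frac{(1-|z|^2)^4}{\prod_{j}|1-\bar y_jz|^4}.
\end{equation}

\begin{lemma}\label{lem:mass}
The function $p$ has integral one.
\end{lemma}
\begin{proof}
By covariance we may work in $(\HH;0,1,\infty)$, where $p=\frac{8}{3\pi}(\Im z)^4/|z(z-1)|^4$. Let $a,b,c$ be the angles of the triangle with vertices $0,1,z$. Then
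\[
\ud a\,\ud b=\frac{\Im z}{|z(z-1)|^2}|\ud z|^2,\qquad \frac{(\Im z)^3}{|z(z-1)|^2}=\sin a\sin b\sin c=\frac{\sin2a+\sin2b+\sin2c}4 .
\]
By symmetry in $a,b,c$, the integral equals $\frac8{3\pi}\cdot\frac34\int_0^\pi(\pi-a)\sin2a\,\ud a=1$.
\end{proof}

Let $D_n,D$ be uniformly bounded simply connected domains. Let $f_n:D_n\to\U$ and $f:D\to\U$ be conformal, with $f_n^{-1}\to f^{-1}$ locally uniformly. The Beurling estimate~\cite[Section~3.8]{Law05} gives a constant $C$, independent of $n$, such that
\begin{equation}\label{eq:beurling}
\diam f_n(E)\le C(\diam E)^{1/2}\qquad\text{for every curve }E\subset D_n,
\end{equation}
and likewise for $f$.

\begin{lemma}\label{lem:conf}
In this setting, let $\beta_n\to\beta$ be curves converging uniformly on $[0,1]$, with $\beta_n(0,1)\subset D_n$ and $\beta(0,1)\subset D$. Then $f_n\circ\beta_n$ and $f\circ\beta$ extend continuously to $[0,1]$, and $f_n\circ\beta_n\to f\circ\beta$ uniformly.
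\end{lemma}
\begin{proof}
On $[\epsilon,1-\epsilon]$ use the locally uniform convergence $f_n\to f$. On the two ends use~\eqref{eq:beurling}.
\end{proof}

\subsection{Random walk and spanning trees}

Let $G$ be the inverse of the Dirichlet Laplacian (degree minus adjacency) on $\LV^\circ$. Thus $d\,G(v,u)$ is the expected number of visits to $u$ by simple random walk started at $v$ and killed on the boundary. This walk exits through $e$ with probability $h_e(v)=G(v,e^\circ)$. Set
\[
K(e,f)=G(e^\circ,f^\circ),\qquad K_{ij}=K(e_i,e_j),\qquad h_j=h_{e_j},\qquad h=(h_1,h_2,h_3).
\]
The kernel $K$ is symmetric and $\sum_fK(e,f)=1$. Wilson's algorithm~\cite{Wil96} builds the UST by adding, in any order, loop-erasures of independent walks stopped on the part already built. It turns Fomin's identity into the following statement.

\begin{lemma}[{\cite[Theorem~6.1]{Fom01}; see \cite[Section~3]{KKP20}}]\label{lem:fomin}
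In a finite graph with wired boundary, for interior vertices $v_1,\dots,v_n$ and distinct boundary edges $f_1,\dots,f_n$,
\[
\det\big(h_{f_j}(v_i)\big)_{i,j=1}^n=\sum_\sigma\operatorname{sgn}(\sigma)\,\PP[v_i\rightsquigarrow f_{\sigma(i)}\text{ for all }i].
\]
\end{lemma}

For $S\subset\LV^\circ$, let $N(S)$ count the spanning trees when all vertices outside $S$ are wired. Contracting a given tripod $\gamma$ shows that
\begin{equation}\label{eq:weight}
\PP[\LA^\delta,\gamma^\delta=\gamma]=N(\LV^\circ\setminus\gamma)/N(\LV^\circ).
\end{equation}
So the three legs play symmetric roles. Formula~\eqref{eq:weight} also gives the \emph{Markov property}. Condition on an initial segment of each leg, slit $\Omega^\delta$ along these segments except for their last edges, and mark those three edges. Then the rest of $\gamma^\delta$ has the tripod law of the slit domain.

\subsection{Scaling limits of the kernels and of one branch}

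\begin{lemma}[\cite{CS11,CW21,Kar20}]\label{lem:kernels}
In the setting of Theorem~\ref{thm:point}, choose $\psi$ with $\psi(z)=0$.
\begin{enumerate}
\item[(a)] The function $h_j/h_j(z^\delta)$ converges to $(1-|\psi|^2)/|y_j-\psi|^2$ locally uniformly in $\Omega$. Its difference quotients along edges converge locally uniformly to the directional derivatives.
\item[(b)] The measure with mass $h_e(z^\delta)$ at each point $\psi^\delta(e)$ converges to the uniform law on $\partial\U$.
\item[(c)] Uniformly over boundary edges $e$ with $\psi^\delta(e)$ bounded away from $y_j$,
\[
K(e_j,e)=\Big(\frac{4\pi}{\lambda\,|y_j-\psi^\delta(e)|^2}+o(1)\Big)\,h_j(z^\delta)\,h_e(z^\delta).
\]
\end{enumerate}
\end{lemma}

Parts (a) and (b) are~\cite[Theorems~3.13 and~3.12]{CS11}. Part (c) is the convergence of excursion kernel--Poisson kernel ratios in~\cite[Section~4]{Kar20}; see also~\cite[Proposition~3.14]{CW21}. It is stated there along arbitrary convergent sequences of edges, which gives the uniformity by compactness. The factor $\lambda$ is the isoradial edge weight of~\cite{Kar20}, and the continuum kernels of $\U$ are $1/(2\pi)$ and $1/(\pi|y-y'|^2)$. None of these results needs boundary regularity.

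\begin{lemma}[\cite{Zha08,Uch17,Kar20}]\label{lem:lerw}
Suppose that $(\Omega^\delta;e_1,e_2)$ approximates $(\Omega;x_1,x_2)$. Let $\eta^\delta$ be the edge $e_1$ followed by the branch from $e_1^\circ$, conditioned on $e_1^\circ\rightsquigarrow e_2$. Then $\psi^\delta(\eta^\delta)$ converges in law to chordal $\SLE_2$ in $(\U;y_1,y_2)$. If $\partial\Omega$ is locally connected and the approximation is close, then $\eta^\delta$ converges in law to chordal $\SLE_2$ in $(\Omega;x_1,x_2)$.
\end{lemma}

For these two topologies in rough domains, see~\cite{KS17,Kar18,Kar19} and the summary in~\cite[Sections~2.3--2.4]{CW21}. We use only that the limit exists and is a simple curve which meets the boundary at its endpoints alone~\cite{RS05}.

\subsection{SLE with force points}

The radial Loewner equation in $\U$ is
\begin{equation}\label{eq:loewner}
\partial_tg_t=g_t\,\frac{\ee^{\ii\xi_t}+g_t}{\ee^{\ii\xi_t}-g_t}.
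\end{equation}
Let $B$ be a standard Brownian motion. \emph{Radial $\SLE_2(2,2)$} is driven by
\begin{equation}\label{eq:radial}
\ud\xi_t=\sqrt2\,\ud B_t+\sum_i\cot\frac{\xi_t-\theta^i_t}{2}\,\ud t,
\end{equation}
where $\ee^{\ii\theta_t^i}$ are the images of the two force points under $g_t$. For the chordal Loewner equation in $\HH$, let $Q_{x,z}$ be the law of the driving function $W$ given by
\begin{equation}\label{eq:chordal}
\ud W=\sqrt2\,\ud B+\Big(\frac2{W-X}-\Re\frac8{W-Y}\Big)\ud t,\qquad \ud X=\frac{2\,\ud t}{X-W},\qquad \ud Y=\frac{2\,\ud t}{Y-W},
\end{equation}
with $(W_0,X_0,Y_0)=(0,x,z)$. Here $x\in\R\setminus\{0\}$ and $z\in\HH$. We also allow the value $\infty$ for either point, and then drop the corresponding term. Thus $Q_{x,\infty}$ drives \emph{chordal $\SLE_2(2)$} and $Q_{\infty,\infty}$ drives \emph{chordal $\SLE_2$}. Both exist for all time.

\begin{lemma}[{\cite[Theorem~3]{SW05}}]\label{lem:sw}
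Radial $\SLE_2(2,2)$ in $\HH$ from $0$ to $z$ with force points $x$ and $\infty$, parameterized by half-plane capacity, has a chordal driving function with law $Q_{x,z}$.
\end{lemma}

The noise in~\eqref{eq:chordal} is additive, so for each path of $B$ the system is an ODE. It is regular at infinity in the coordinates $1/X$ and $1/Y$. Continuous dependence on initial data therefore gives
\begin{equation}\label{eq:Qcont}
Q_{x_n,z_n}\to Q_{x,\infty}\qquad\text{if }z_n\to\infty\text{ and }x_n\to x\in(\R\setminus\{0\})\cup\{\infty\}.
\end{equation}
This means weak convergence on each bounded time interval, with lifetimes tending to infinity.

\section{Scaling limit of the trifurcation}\label{sec:point}

In Section~\ref{sec:key} we find exact formulas for
\[
Z=\PP[\LA^\delta],\qquad Z(u)=\PP[\LA^\delta,\tri^\delta=u].
\]
In Section~\ref{sec:pointproof} we take the limit of their ratio.

\subsection{Key lemma: two exact formulas}\label{sec:key}

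Write $[e_i,e_{i+1})$ for the counterclockwise arc of boundary edges from $e_i$ (included) to $e_{i+1}$ (excluded). Indices are taken modulo $3$.

\begin{lemma}\label{lem:key}
Suppose that $u$ and its neighbours $u_1,\dots,u_d$, listed counterclockwise, are interior vertices. Then
\begin{align}
Z(u)&=\sum_{a<b}\det\big(h(u),\,h(u_a)-h(u),\,h(u_b)-h(u)\big),\label{eq:local}\\
Z&=\sum_{i=1}^3K_{i,i+1}\sum_{e\in[e_i,e_{i+1})}K(e_{i+2},e).\label{eq:total}
\end{align}
\end{lemma}

For $d=3$, formula~\eqref{eq:local} reads $Z(u)=\frac13\det(h(u_1),h(u_2),h(u_3))$. This is~\cite[Lemma~3.1]{DLW25} apart from the factor $\frac13$, which is absent there and cancels on conditioning.

\begin{proof}[Proof of~\eqref{eq:local}]
Wire $u$ to the boundary. Let $v_a\in\R^3$ list the probabilities that the walk from $u_a$ in this graph exits through $e_1,e_2,e_3$. A tripod with trifurcation $u$ is the same thing as three disjoint paths in this graph from neighbours of $u$ to $e_1,e_2,e_3$. By planarity, those neighbours are in counterclockwise order. So only even permutations contribute when Lemma~\ref{lem:fomin} is applied to $u_a,u_b,u_c$ with $a<b<c$. The matrix-tree theorem and Cramer's rule give $N(\LV^\circ\setminus\{u\})/N(\LV^\circ)=G(u,u)$. Hence, by~\eqref{eq:weight},
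\[
Z(u)=G(u,u)\sum_{a<b<c}\det(v_a,v_b,v_c)=\sum_{a<b}\det\Big(G(u,u)\sum_kv_k,\ v_a,\ v_b\Big).
\]
The second equality holds because each triple of indices occurs three times on the right, with signs $+,-,+$. Decomposing a walk at its last visit to $u$ gives $G(u,u)\sum_kv_k=h(u)$. Decomposing at its first visit shows that $h(u_a)-v_a$ is a multiple of $h(u)$. This proves~\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:total}]
Put $q(e)=\PP[e_1^\circ\rightsquigarrow e_3,\ e_2^\circ\rightsquigarrow e]$ for $e\ne e_3$, and $q(e_3)=0$. Since $\PP[e_1^\circ\rightsquigarrow e_3]=K_{13}$,
\[
Z=K_{13}-\sum_eq(e)=\sum_e\big(K_{13}K(e_2,e)-q(e)\big).
\]
We evaluate the summand on each arc.
\begin{itemize}
\item For $e\in[e_3,e_1)$, planarity gives $q(e)=0$. The summand is $K_{31}K(e_2,e)$.
\item For $e\in[e_2,e_3)$, the event $\{e_1^\circ\rightsquigarrow e,\ e_2^\circ\rightsquigarrow e_3\}$ is impossible. So Lemma~\ref{lem:fomin} gives $q(e)=K_{13}K(e_2,e)-K_{23}K(e_1,e)$. The summand is $K_{23}K(e_1,e)$.
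\item For $e\in(e_1,e_2)$, replacing the edge $e_3$ of the tree by $e_1$ shows that $q(e)=\PP[e_3^\circ\rightsquigarrow e_1,\ e_2^\circ\rightsquigarrow e]$. As in the previous case, the summand is $K_{12}K(e_3,e)$. This also holds for $e=e_1$, since $q(e_1)=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}\label{sec:pointproof}

\begin{proof}
Choose $\psi$ with $\psi(z)=0$ and $\psi'(z)=1/R$, where $R=\CR(\Omega;z)$. Put $H=h_1(z^\delta)h_2(z^\delta)h_3(z^\delta)$. By Lemma~\ref{lem:kernels}(b,c), the term $i=1$ of~\eqref{eq:total}, divided by $H$, tends to
\[
\frac{4\pi}{\lambda|y_1-y_2|^2}\cdot\frac2\lambda\int_{(y_1y_2)}\frac{|\ud y|}{|y-y_3|^2}
=\frac{8\pi}{\lambda^2|y_1-y_2|^2}\cdot\frac{|y_1-y_2|}{|y_1-y_3||y_2-y_3|}=\frac{8\pi}{\lambda^2V}.
\]
The other two terms have the same limit, so
\begin{equation}\label{eq:Zlimit}
Z/H\to24\pi/(\lambda^2V).
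\end{equation}

Write the neighbours of $z^\delta$ as $z^\delta+\delta\omega_a$ with $|\omega_a|=1$. By Lemma~\ref{lem:kernels}(a),
\[
\frac{h_j(z^\delta+\delta\omega_a)}{h_j(z^\delta)}=1+\frac{2\delta}R\Re(\bar y_j\omega_a)+o(\delta).
\]
Inserting this in~\eqref{eq:local} gives
\[
\frac{Z(z^\delta)}{\delta^2H}=\frac4{R^2}\,\det\big(1,\Re y_j,\Im y_j\big)_{j=1}^3\,\sum_{a<b}\Im(\bar\omega_a\omega_b)+o(1).
\]
The determinant is twice the area of the triangle $y_1y_2y_3$ inscribed in $\partial\U$, so it equals $V/2$. The sum is twice the area of the regular $d$-gon with sides $\omega_1,\dots,\omega_d$, so it equals $d/(2\lambda)$. Dividing by~\eqref{eq:Zlimit},
\[
\frac{Z(z^\delta)}{\delta^2Z}\to\frac{d\,V}{\lambda R^2}\cdot\frac{\lambda^2V}{24\pi}=A\,\frac{V^2}{6\pi R^2}.\qedhere
\]
\end{proof}

\section{Scaling limit of the tripod}\label{sec:tripod}

We prove tightness in Section~\ref{sec:tight}, identify one leg given pieces of the others in Section~\ref{sec:mart}, and conclude in Section~\ref{sec:final}.

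\subsection{Tightness}\label{sec:tight}

\begin{proposition}\label{prop:tight}
Under $\PP^\delta$, the triples $\psi^\delta(\gamma^\delta)$ are tight as $\delta\to0$. Every subsequential limit is a simple tripod whose trifurcation has density $p(\U;y_1,y_2,y_3;\cdot)$. Under the hypotheses of Theorem~\ref{thm:tripod}(ii), the triples $\gamma^\delta$ are also tight, and the legs of every limit lie in $\Omega$ apart from their starting points.
\end{proposition}

\begin{proof}
Spread the mass $\PP^\delta[\tri^\delta=u]$ uniformly over the dual face of $u$. By Theorem~\ref{thm:point}, these densities converge pointwise in $\Omega$ to $p$. By Lemma~\ref{lem:mass} and Scheff\'e's lemma, $\tri^\delta$ converges in law to a point of $\Omega$ with density $p$.

Fix a compact set $S\subset\Omega$. By the strong Markov property, the walk from $e_2^\circ$ visits $S$ with probability at most $h_1(e_2^\circ)/\min_Sh_1=K_{12}/\min_Sh_1$. Run Wilson's algorithm from $e_1^\circ$ and then from $e_2^\circ$. For every path $\eta$ from $e_1$ to $e_3$, we get
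\[
\PP^\delta[\gamma_1^\delta\cup\gamma_3^\delta=\eta,\ \tri^\delta\in S]\le\frac{K_{13}K_{12}}{Z\,\min_Sh_1}\,\PP[\eta^\delta=\eta],
\]
where $\eta^\delta$ is the conditioned branch from $e_1$ to $e_3$ of Lemma~\ref{lem:lerw}. The prefactor stays bounded as $\delta\to0$, by Lemma~\ref{lem:kernels}(a,c) and~\eqref{eq:Zlimit}. By symmetry, such a bound holds for each pair of legs.

The probability that $\tri^\delta\notin S$ is small when $S$ is large. So Lemma~\ref{lem:lerw} shows that the three concatenations of two legs are tight, in the disc and, under the hypotheses of (ii), in the plane. The subarcs of the curves in a compact set form a compact set, so the legs are tight too. In any limit, each concatenation is absolutely continuous with respect to chordal $\SLE_2$. Hence it is simple and meets the boundary only at its endpoints.
\end{proof}

\subsection{Identification of radial $\SLE_2(2,2)$}\label{sec:mart}

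We now draw everything in the disc, writing $\gamma^\delta,\tri^\delta$ for their images under $\psi^\delta$. Fix a subsequential limit $(\gamma,\tri)$, and a coupling in which the convergence is almost sure.

The \emph{capacity} of a slit $\beta$ seen from $u$ is $\log(\CR(\U;u)/\CR(\U\setminus\beta;u))$. Parameterize each $\gamma_j$ by its own capacity seen from $\tri$. For $s=(s_1,s_2,s_3)\in[0,\infty)^3$, put
\[
\alpha_s=(\gamma_j[0,s_j])_{j=1}^3,\qquad \U_s=\U\setminus\bigcup_j\gamma_j[0,s_j],\qquad\LF_s=\sigma(\tri,\alpha_s).
\]

\begin{proposition}\label{prop:radial}
Suppose that $s_j=0$. Given $\LF_s$, the leg $\gamma_j$ is radial $\SLE_2(2,2)$ in $\U_s$ from $y_j$ to $\tri$, with force points at the two tips $\gamma_i(s_i)$, $i\neq j$.
\end{proposition}

Let $\mu(\zeta)=(\zeta+\tri)/(1+\bar\tri\zeta)$. Let
\[
g_s:\mu^{-1}(\U_s)\to\U,\qquad g_s(\zeta)=\ee^{\tau_s}(\zeta+b_s\zeta^2+\cdots),\quad\tau_s\ge0,
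\]
be the normalized conformal map. Denote by $y_i(s)\in\partial\U$ the image of the tip $\gamma_i(s_i)$ under $g_s\circ\mu^{-1}$. Our observable is
\[
m_s=b_s+\ee^{\tau_s}\sum_{i=1}^3\overline{y_i(s)}.
\]

\begin{lemma}\label{lem:mart}
If $s\le s'$ coordinatewise, then $\E[m_{s'}\mid\LF_s]=m_s$.
\end{lemma}

\begin{proof}
Let $p_s$ be the density~\eqref{eq:p} of the domain $\mu^{-1}(\U_s)$, marked at its three tips. By Koebe's theorem, this domain and $\mu^{-1}(\U_{s'})$ contain $B(0,r)$, where $r=\frac14\exp(-\max_js'_j)$. By covariance and~\eqref{eq:pdisc},
\begin{equation}\label{eq:expand}
M_s(\zeta):=\frac{p_s(\zeta)}{p_s(0)}=\Big|\frac{g_s'(\zeta)}{g_s'(0)}\Big|^2\frac{(1-|g_s(\zeta)|^2)^4}{\prod_i|1-\overline{y_i(s)}\,g_s(\zeta)|^4}=1+4\Re(m_s\zeta)+O(|\zeta|^2)
\end{equation}
as $\zeta\to0$, and likewise for $s'$. Since $|g_s|\le1$ on $B(0,r)$ and $g_s'(0)\ge1$, Cauchy's estimates bound $m_s$ and the error term by constants depending only on $r$.

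\emph{A discrete inequality.} Define $\alpha_s^\delta$ by stopping each $\gamma_j^\delta$ at the end of the first edge at which its capacity seen from $\tri^\delta$ exceeds $s_j$. For a triple $\alpha$ of lattice paths, let $[\alpha]$ be the event that they are initial segments of the legs. Put $\pi_\alpha(u)=\PP^\delta[\tri^\delta=u\mid[\alpha]]$.

Fix vertices $u,w$, and a value $\alpha$ that $\alpha_s^\delta$ can take when $\tri^\delta=u$. On $\{\tri^\delta=u\}$, the events $\{\alpha^\delta_s=\alpha\}$ and $[\alpha]$ coincide. Let $\beta$ range over the values that $\alpha^\delta_{s'}$ can then take. These come from a single stopping rule, so the events $[\beta]$ are disjoint subsets of $[\alpha]$. Therefore
\[
\E^\delta\Big[\frac{\pi_{\alpha_{s'}^\delta}(w)}{\pi_{\alpha_{s'}^\delta}(u)}\,\Big|\,\tri^\delta=u,\ \alpha_s^\delta=\alpha\Big]
=\sum_\beta\frac{\PP^\delta\big[[\beta],\,\tri^\delta=w\big]}{\PP^\delta\big[[\alpha],\,\tri^\delta=u\big]}\le\frac{\pi_\alpha(w)}{\pi_\alpha(u)}.
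\]
Fix $\zeta\in B(0,r)$, and let $w^\delta$ be a vertex nearest to $(\zeta+\tri^\delta)/(1+\overline{\tri^\delta}\zeta)$, chosen as a function of $\tri^\delta$. For every bounded continuous $F\ge0$, we obtain
\begin{equation}\label{eq:super}
\E^\delta\big[F(\tri^\delta,\alpha_s^\delta)\,R^\delta\big]\le\E^\delta\big[F(\tri^\delta,\alpha_s^\delta)\big],\qquad
R^\delta=\frac{\pi_{\alpha^\delta_{s'}}(w^\delta)}{\pi_{\alpha^\delta_{s'}}(\tri^\delta)}\cdot\frac{\pi_{\alpha^\delta_s}(\tri^\delta)}{\pi_{\alpha^\delta_s}(w^\delta)},
\end{equation}
where $R^\delta=0$ if the last denominator vanishes.

\emph{Passage to the limit.} By the Carath\'eodory kernel theorem, the capacities of initial segments converge. Along a simple curve the capacity is continuous and strictly increasing, and the diameters of the edges tend to zero by~\eqref{eq:beurling}. Hence $\alpha_s^\delta\to\alpha_s$ almost surely. The slit discs converge to $\U_s$ by the kernel theorem. Their marked edges converge to the tips as prime ends, by Lemma~\ref{lem:conf} applied to the remaining parts of the legs. The same holds for $s'$.

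Thus, almost surely, the slit lattice domains approximate the $3$-polygons $\psi^{-1}(\U_s)$ and $\psi^{-1}(\U_{s'})$. By the Markov property, Theorem~\ref{thm:point} applies to each of the four probabilities in $R^\delta$. The Jacobians of $\psi$ and $\mu$ cancel, so $R^\delta\to M_{s'}(\zeta)/M_s(\zeta)$ almost surely. Fatou's lemma in~\eqref{eq:super} gives
\[
\E\big[F(\tri,\alpha_s)\,M_{s'}(\zeta)/M_s(\zeta)\big]\le\E\big[F(\tri,\alpha_s)\big].
\]
By~\eqref{eq:expand}, this says that $\Re\big(\zeta\,\E[F(\tri,\alpha_s)(m_{s'}-m_s)]\big)\le O(|\zeta|^2)$. As $\zeta$ may tend to $0$ from any direction, the expectation vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Let $s_j$ increase from $0$ while the other two coordinates stay fixed, and use $\tau=\tau_s$ as time. This time change is continuous, strictly increasing and adapted, and $\tau\to\infty$. Since the tripod is simple, the maps $g_s$ solve~\eqref{eq:loewner} with the continuous driving point $y_j(s)=\ee^{\ii\xi}$. The other two points $y_i(s)=\ee^{\ii\theta^i}$ follow the Loewner flow and never meet it. By Lemma~\ref{lem:mart}, $m$ is a continuous local martingale.

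We drop $s$ from the notation. Equation~\eqref{eq:loewner} gives
\[
\ud b=2\ee^\tau\bar y_j\,\ud\tau,\qquad
\ud(\ee^\tau\bar y_i)=-\frac{2\ee^\tau}{y_j-y_i}\,\ud\tau=\ee^\tau\bar y_j\Big(-1+\ii\cot\frac{\xi-\theta^i}2\Big)\ud\tau\quad(i\ne j).
\]
Hence $\ee^{-\ii\xi}=\ee^{-\tau}(m-b)-\sum_{i\neq j}\bar y_i$ is a semimartingale, and so is $\xi$. It\^o's formula gives $\ud(\ee^\tau\bar y_j)=\ee^\tau\bar y_j(\ud\tau-\ii\,\ud\xi-\frac12\ud\langle\xi\rangle)$. Adding up,
\[
\ee^{-\tau}y_j\,\ud m=\Big(\ud\tau-\frac12\ud\langle\xi\rangle\Big)-\ii\Big(\ud\xi-\sum_{i\ne j}\cot\frac{\xi-\theta^i}2\,\ud\tau\Big).
\]
Both brackets are differentials of continuous local martingales. The first has finite variation, so $\ud\langle\xi\rangle=2\,\ud\tau$. By L\'evy's characterization, the second is $\sqrt2\,\ud B$ for a Brownian motion $B$ independent of the initial $\sigma$-field. This is~\eqref{eq:radial}, whose solution is unique.
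\end{proof}

\subsection{Proof of Theorem~\ref{thm:tripod}}\label{sec:final}

\begin{proof}
Keep the subsequential limit of Section~\ref{sec:mart}. Proposition~\ref{prop:tight} gives the law of $\tri$. Proposition~\ref{prop:radial} with $s=0$ and $j=3$ gives stage 1 of Definition~\ref{def:sle}. We treat stages 2 and 3 together, taking respectively
\[
j=1,\ s(n)=(0,0,n)\qquad\text{and}\qquad j=2,\ s(n)=(n,0,n).
\]
The $\sigma$-fields $\LG_n=\LF_{s(n)}$ increase to $\LG=\sigma(\gamma_3)$, respectively $\LG=\sigma(\gamma_3,\gamma_1)$. Put $D_n=\U_{s(n)}$. Let $D$ be $\U\setminus\gamma_3$, respectively the component of $\U\setminus(\gamma_3\cup\gamma_1)$ adjacent to $y_2$.

Fix a point $y_*$ of the open arc $(y_2y_3)$. Let $\phi_n:D_n\to\HH$ be the conformal map sending $(y_j,y_*,\gamma_3(n))$ to $(0,1,\infty)$. Let $\phi:D\to\HH$ be the one sending $(y_j,y_*,\tri)$ to $(0,1,\infty)$. Put $z_n=\phi_n(\tri)$, and put $x_n=\phi_n(y_2)$ if $j=1$ and $x_n=\phi_n(\gamma_1(n))$ if $j=2$. The map $\phi_n$ is $\LG_n$-measurable. By Proposition~\ref{prop:radial} and Lemma~\ref{lem:sw},
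\begin{equation}\label{eq:cond}
\text{given $\LG_n$, the driving function $W^n$ of $\phi_n(\gamma_j)$ has law $Q_{x_n,z_n}$.}
\end{equation}

We let $n\to\infty$. By the kernel theorem, the maps $f_n:D_n\to\U$ normalized at a point of $D$ converge to $f:D\to\U$. Lemma~\ref{lem:conf} gives $f_n(\gamma_j)\to f(\gamma_j)$ uniformly. Applied to short radial segments, it also gives convergence at $y_2$ and $y_*$. Each growing tip $\gamma_i(n)$ is joined to $\tri$ in $D_n$ by the rest of its leg, whose diameter tends to zero. So~\eqref{eq:beurling} gives $|f_n(\gamma_i(n))-f_n(\tri)|\to0$. Composing with M\"obius maps, we conclude that $\phi_n(\gamma_j)\to\phi(\gamma_j)$ uniformly in the spherical metric, and that
\[
z_n\to\infty,\qquad x_n\to x:=\begin{cases}\phi(y_2),&j=1,\\ \infty,&j=2.\end{cases}
\]

Let $(W_t)_{t<T}$ be the driving function of $\phi(\gamma_j)$. The driving function depends continuously on a simple curve~\cite[Chapter~6]{Kem17}, so $W^n\to W$ locally uniformly on $[0,T)$, almost surely. By~\eqref{eq:cond} and~\eqref{eq:Qcont}, the variables $\sup_{[0,t]}|W^n|$ are tight for each $t$. Hence $W$ is almost surely bounded on $[0,t\wedge T)$. A bounded driving function generates a bounded hull in bounded time, whereas $\phi(\gamma_j)$ is unbounded. Therefore $T=\infty$.

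Let $F$ be bounded and $\LG_k$-measurable for some $k$. Let $\Phi$ be a bounded continuous function of a path on $[0,t]$. By~\eqref{eq:cond}, \eqref{eq:Qcont} and bounded convergence,
\[
\E[F\,\Phi(W)]=\lim_n\E[F\,Q_{x_n,z_n}(\Phi)]=\E[F\,Q_{x,\infty}(\Phi)].
\]
Thus $W$ has law $Q_{x,\infty}$ given $\LG$. For $j=1$ this is chordal $\SLE_2(2)$ with force point $y_2$, and for $j=2$ it is chordal $\SLE_2$. Every subsequential limit therefore has the stated law, which proves (i).

For (ii), return to the original coordinates. By Proposition~\ref{prop:tight}, the triples $\gamma^\delta$ are tight, and the legs of any subsequential limit $\tilde\gamma$ lie in $\Omega$ apart from their starting points. Along such a subsequence, Lemma~\ref{lem:conf} gives $\psi^\delta(\gamma^\delta)\to\psi(\tilde\gamma)$ in law. Part (i) identifies the law of $\psi(\tilde\gamma)$, and hence that of $\tilde\gamma$.
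\end{proof}

\end{document}
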